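# Ornamentation lattices: the biclosed conjecture and the classification of duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sack proved that the ornamentations of a pointed building set form a complete lattice, and that $\mathcal O(D)^{\rm op}\cong\mathcal O(D^{\rm op})$ for every directed tree $D$. We strengthen both theorems. The lattice property survives an additional family of coclosure conditions, which is best possible for digraphs. This proves Sack's conjecture on biclosed ornamentations. We then determine all finite digraphs, with or without cycles, that satisfy the duality. We also determine when $\mathcal O(D)$ is dual to the ornamentation lattice of any digraph, and when it is semidistributive or congruence uniform.

## 1. Introduction

A *pointed building set* $\mathsf B$ on a set $I$ consists of families $\mathsf B_i$ ($i\in I$) of subsets containing $i$, such that:

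- $\{i\}\in\mathsf B_i$, and $\mathsf B_i$ is closed under nonempty unions;
- $S\cup T\in\mathsf B_i$ whenever $S\in\mathsf B_i$, $j\in S$ and $T\in\mathsf B_j$.

An *ornamentation* is a choice of sets $\rho(i)\in\mathsf B_i$ such that $j\in\rho(i)$ implies $\rho(j)\subseteq\rho(i)$. Under pointwise inclusion, ornamentations form a poset $\mathcal O(\mathsf B)$.

Digraphs have no loops or parallel edges, but may have 2-cycles. Paths and cycles are directed and simple. Paths, including prefixes and suffixes, have at least one edge. A vertex set $S$ is *rooted at* $u\in S$ if $u$ reaches all of $S$ in the induced subgraph $D[S]$. These sets form a pointed building set, whose ornamentation poset is $\mathcal O(D)$. An undirected graph is treated as a digraph with edges in both directions.

### Previous results

To my knowledge, the best known results are the following.

- **Lattice property.** $\mathcal O(\mathsf B)$ is a complete lattice [S]. Sack conjectured that the biclosed ornamentations of a finite graph also form a lattice, and showed that this fails for some digraphs. Santocanale and Wehrung [SW] solved the analogous problem for transitive relations, where no rootedness is required.
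- **Duality.** $\mathcal O(D)^{\rm op}\cong\mathcal O(D^{\rm op})$ holds for directed trees and fails for some acyclic digraphs [S]. It holds for cycles, which give the affine Tamari lattices [BD]. Complete graphs give lattices of topologies, which are self-dual exactly on at most three points (see [St, LA]).
- **Semidistributivity.** This holds for rooted trees [AD], finite directed trees [ABGPS, S] and cycles [BD]. Congruence uniformity follows from [BCLT, LR] for rooted trees and from [BD, DIRRT] for cycles.

### New results

Write $i\trianglelefteq j$ if $j$ lies in a member of $\mathsf B_i$. This is a preorder, with intervals $[i,k]$. Call $j$ a *pivot* if it is comparable with every element of every interval containing it.

Say that $\rho$ is *coclosed at* $j$ if, for pairwise distinct $i\trianglelefteq j\trianglelefteq k$,
$$k\in\rho(i)\ \Longrightarrow\ j\in\rho(i)\ \text{ or }\ k\in\rho(j).$$
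For $W\subseteq I$, let $\mathcal O^W(\mathsf B)$ be the poset of ornamentations coclosed at every $j\in W$. Thus $\mathcal O^\varnothing(\mathsf B)=\mathcal O(\mathsf B)$. Also $\mathcal O^I(\mathsf B)$ is Sack's poset $\operatorname{Bicl}(\mathsf B)$, because the triples above index the decompositions $e_k-e_i=(e_j-e_i)+(e_k-e_j)$ of a root into two roots.

**Theorem 1.** *If $W$ consists of pivots, then $\mathcal O^W(\mathsf B)$ is a complete lattice, closed under all joins of $\mathcal O(\mathsf B)$. Conversely, if $\mathsf B$ comes from a digraph, finite or infinite, and $\mathcal O^W(\mathsf B)$ is a lattice, then $W$ consists of pivots.*

The case $W=\varnothing$ is Sack's main theorem. Every vertex of an undirected graph is a pivot, so the case $W=I$ proves his conjecture.

Outside Theorem 1 and its proof, **all digraphs are finite**. We use the following terms.

- A *component* is a strongly connected component. It is *isolated* if no edge enters or leaves it.
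- A digraph is *unipathic* if it has at most one path from any vertex to any other.
- A *triangle* is any of the four digraphs on three vertices that contain a 3-cycle.
- A *digon* is a component with two vertices.
- An *out-digon* is a non-isolated digon that no edge enters and whose leaving edges all end at sinks. Its *type* is the unordered pair $\{k,l\}$ of numbers of leaving edges at its two vertices.
- An *in-digon* of $D$ is an out-digon of $D^{\rm op}$, with the same type.

Consider two conditions on $D$.

**(I)** Every component with at least three vertices is isolated, and is a cycle or a triangle.

**(II)** The remaining vertices induce a unipathic digraph.

**Theorem 2.** *We have $\mathcal O(D)^{\rm op}\cong\mathcal O(D^{\rm op})$ if and only if (I) and (II) hold, every non-isolated digon is an in-digon or out-digon of type $\{1,0\}$ or $\{1,1\}$, and each of these two types has equally many in-digons and out-digons.*

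In particular, an acyclic digraph satisfies duality exactly when it is unipathic. Sufficiency in that case can also be read from Sack's proof. The main work here is necessity and the treatment of cycles. An example of the last condition is $y\rightleftarrows x\to b\leftarrow a\to x'\rightleftarrows y'$.

**Theorem 3.** *There is a digraph $E$ with $\mathcal O(D)^{\rm op}\cong\mathcal O(E)$ if and only if (I) and (II) hold and every digon with a leaving edge is an out-digon.*

**Theorem 4.** *The lattice $\mathcal O(D)$ is semidistributive if and only if it is congruence uniform, if and only if*

**(U)** *$D$ is unipathic and every vertex on a cycle has out-degree one.*

## 2. Proof of Theorem 1

We adapt the argument of [SW, Lemma 4.2 and Theorem 4.3].

Let $\Omega\subseteq\mathcal O^W(\mathsf B)$. Let $\nu(i)$ be the set of endpoints of sequences $i=x_0,\dots,x_m$, where $m\ge0$ and $x_{t+1}\in\rho_t(x_t)$ for some $\rho_t\in\Omega$. Then $\nu(i)$ is the union of $\{i\}$ and the sets $\rho_0(x_0)\cup\dots\cup\rho_{m-1}(x_{m-1})\in\mathsf B_i$. So, as in [S], $\nu$ is an ornamentation and is the join of $\Omega$ in $\mathcal O(\mathsf B)$.

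Let $j\in W$ be a pivot, let $i\trianglelefteq j\trianglelefteq k$ be distinct, and suppose $k\in\nu(i)$. Take such a sequence from $i$ to $k$ without repetitions. If it contains $j$, then $j\in\nu(i)$. Otherwise take the largest $t<m$ with $x_t\trianglelefteq j$. As $j$ is a pivot, $j\trianglelefteq x_{t+1}$. Hence $j\in\rho_t(x_t)$ or $x_{t+1}\in\rho_t(j)$, which gives $j\in\nu(i)$ or $k\in\nu(j)$. So if $W$ consists of pivots, $\mathcal O^W(\mathsf B)$ is closed under all joins and is a complete lattice.

Conversely, let $\mathsf B$ come from a digraph. Suppose that $j\in W$ and $x$ are incomparable elements of $[i,k]$. Then $i,j,k$ are distinct, and $j\notin X:=[i,x]\cup[x,k]$. Define the following maps, with value $\{w\}$ at each unspecified $w$:
$$\begin{aligned}
\rho_1(w)&=[w,x]\quad(w\in[i,x]),\\
\rho_2(w)&=[w,k]\quad(w\in[x,k]),\\
\tau_1(w)&=[w,k]\quad(w\in X),\\
\tau_2(w)&=[w,k]\cap X\quad(w\in X),\qquad \tau_2(w)=[w,k]\quad(w\in[i,k]\setminus X).
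\end{aligned}$$
These are ornamentations; note that $[w,k]\cap X=[w,x]\cup[x,k]$ for $w\in[i,x]$.

They are also coclosed everywhere. The condition for $w\trianglelefteq y\trianglelefteq z$ is immediate when the value at $w$ is $\{w\}$ or an interval starting at $w$. In the remaining case, $z\in\tau_2(w)$ and $y\notin\tau_2(w)$ force $y\in[i,k]\setminus X$, so $z\in\tau_2(y)$.

We have $\rho_1,\rho_2\le\tau_1,\tau_2$. A join $\sigma$ of $\rho_1,\rho_2$ in $\mathcal O^W(\mathsf B)$ would have $k\in\sigma(i)$, and hence $j\in\sigma(i)$ or $k\in\sigma(j)$. These contradict $\sigma\le\tau_2$ and $\sigma\le\tau_1$, respectively. ∎

## 3. Irreducible elements

For trees, the irreducible elements were described in [ABGPS]. We need them for an arbitrary digraph $D$ on a vertex set $V$.

Let $R(X)$ be the set of vertices reachable from $X$, and ${\downarrow}X$ the set of vertices that reach $X$. Both contain $X$. Let $R_A(w)$ be the set reachable from $w$ in $D[A]$. Let $N(A)$ be the set of out-neighbours of $A$ outside $A$.

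A path $P=v_0\cdots v_k$ is *chordless* if there is no edge $v_i\to v_j$ with $j>i+1$. Let $J_P$ be the ornamentation whose value at $v_0$ is the vertex set of $P$ and whose other values are singletons.

**Lemma 5.** *The map $P\mapsto J_P$ is a bijection from chordless paths to join-irreducibles. The nonzero elements below $J_P$ are the $J_{P'}$ with $P'$ a prefix of $P$.*

*Proof.* The subsets of a chordless path rooted at its start are its initial segments. This gives the second claim, injectivity and irreducibility. If $v\in\rho(u)\setminus\{u\}$, a shortest path from $u$ to $v$ inside $\rho(u)$ is chordless. So every $\rho$ is a join of elements $J_P$. ∎

For $A\subseteq V$, define an ornamentation $M_A$ by $M_A(w)=R_A(w)$ for $w\in A$, and $M_A(w)=R(w)$ otherwise. Then
$$\rho\le M_A\iff \rho(w)\subseteq A\text{ for all }w\in A.\tag{1}$$
Call $A$ *admissible* if it is rooted and some $v\in N(A)$ is reachable from every vertex of $N(A)$.

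**Lemma 6.** *The map $A\mapsto M_A$ is a bijection from admissible sets to meet-irreducibles.*

*Proof.* We have $\rho=\bigwedge_uM_{\rho(u)}$. So every meet-irreducible is some $M_A$ with $A$ rooted and $N(A)\ne\varnothing$. Such an $A$ is recovered as the largest value $M_A(w)$ that differs from $R(w)$.

Fix such an $A$ and a root $u$. For $v\in N(A)$, let $M^v$ be the join of $M_A$ with the ornamentation whose only nonsingleton value is $A\cup\{v\}$, at $u$. If $\rho>M_A$, then $\rho(u)\supsetneq A$ by (1), so $\rho\ge M^v$ for some $v$.

Since $M^v(u)=A\cup R(v)$, we have $M^v\le M^{v'}$ exactly when $v\in R(v')$. Hence there is a least element strictly above $M_A$ exactly when $A$ is admissible. ∎

An *admissible pair* $(S,K)$ consists of a component $K$ and a rooted set $S\subseteq{\downarrow}K$ such that $N(S)$ meets $K$. It gives the set
$$A=S\cup R(N(S)\setminus{\downarrow}K),$$
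which is admissible because $N(A)=N(S)\cap{\downarrow}K$.

Conversely, given an admissible $A$, let $K$ be the component of $v$ and put $S=A\cap{\downarrow}K$. Since $N(A)\subseteq{\downarrow}K$, these constructions are mutually inverse. Write $m(S,K)=M_A$. Then
$$m(S,K)(w)\cap{\downarrow}K=R_S(w)\ \ (w\in S),\qquad m(S,K)(w)=R(w)\ \ (w\notin S),\tag{2}$$
$$\rho\le m(S,K)\iff\rho(w)\cap{\downarrow}K\subseteq S\text{ for all }w\in S.\tag{3}$$

**Lemma 7.** *For each component $C$, the lattice $\mathcal O(D[C])$ is isomorphic to a principal filter of $\mathcal O(D)$. Its meet-irreducibles are the $M_S$ with $S\subsetneq C$ rooted, and $M_S$ corresponds to $m(S,C)$. If $D[S]$ is strongly connected, this element is a coatom.*

*Proof.* For $S\subseteq C$, put $\widehat S=S\cup R(N(S)\setminus C)$. Extend $\rho\in\mathcal O(D[C])$ by $\hat\rho(w)=\widehat{\rho(w)}$ on $C$ and $\hat\rho(w)=R(w)$ elsewhere. This is an order embedding that sends $M_S$ to $m(S,C)$. Any $\sigma$ above the image of the minimum is the image of $w\mapsto\sigma(w)\cap C$.

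The meet-irreducibles are given by Lemma 6. If $D[S]$ is strongly connected and $\rho>M_S$ in $\mathcal O(D[C])$, then every $\rho(w)$ contains a vertex outside $S$, and so equals $C$. ∎

Let $\delta(D)$ be the number of meet-irreducibles of $\mathcal O(D)$ minus the number of join-irreducibles.

**Lemma 8.** *Suppose every component of $D$ is a single vertex, a cycle or a triangle. Then $\delta(D)\ge0$. If $\delta(D)=0$, then:*

*(a) there is at most one path from $u$ to $v$ whenever they lie in different components;*

*(b) no edge leaves a component with at least three vertices;*

*(c) if an edge $x\to b$ leaves a digon $\{x,y\}$, then $y$ is the only in-neighbour of $x$.*

*Proof.* A component with $n$ vertices has $n(n-1)$ chordless paths and $n(n-1)$ rooted proper subsets. So we need only compare chordless paths that meet several components with admissible pairs $(S,K)$ for which $S\not\subseteq K$.

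Let $\mathcal T$ be the family of rooted sets $T$ that meet several components and contain a vertex reachable in $D$ from every vertex of $T$. Send $(S,K)$ to $S$ if $S$ meets $K$, and to $S\cup K$ otherwise. This is a bijection from these pairs onto $\mathcal T$. For the inverse, $K$ is the component of that vertex, and $S=T\setminus K$ if $K\subseteq T$, while $S=T$ otherwise.

The vertex set $T$ of a chordless path meeting several components belongs to $\mathcal T$, and it determines the path. Indeed, let $C$ be the first component that $T$ meets. There is exactly one edge from $T\cap C$ to $T\setminus C$, and it lies on the path. From this edge we recover the path backwards in $T\cap C$ and forwards in $T\setminus C$. At each step, chordlessness leaves exactly one unused in-neighbour or out-neighbour, respectively.

Thus $\delta(D)\ge0$. Now assume $\delta(D)=0$, so that every $T\in\mathcal T$ is the vertex set of a chordless path.

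(a) The union of two paths from $u$ to $v$ belongs to $\mathcal T$. Order it as a chordless path $w_0\cdots w_k$. Then $u=w_i$ and $v=w_j$ with $i<j$. Edges inside this set increase the index by at most one. So a path from $w_i$ to $w_j$ cannot step backwards without later repeating a vertex. Both paths therefore equal $w_i\cdots w_j$.

For (b) and (c), let $x\to b$ leave a component $C$. Any rooted $T$ with $\{x,b\}\subsetneq T\subseteq{\downarrow}C\cup\{b\}$ belongs to $\mathcal T$, and its chordless ordering ends with $x,b$. So $x$ has exactly one in-neighbour in $T$.

(b) Suppose $|C|\ge3$, and let $y$ follow $x$ on a Hamiltonian cycle of $C$. Taking $T=\{x,y,b\}$ gives $y\to x$, so $C$ is a triangle. Then $x$ has two in-neighbours in $T=C\cup\{b\}$, a contradiction.

(c) Another in-neighbour $a$ of $x$ gives the same contradiction with $T=\{a,x,y,b\}$. ∎

## 4. Proof of Theorem 4

**Lemma 9.** *If $D$ satisfies (U), there is a bijection $Q\mapsto\kappa_Q$ from paths to meet-irreducibles such that*
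$$J_P\not\le\kappa_Q\iff\text{some prefix of }P\text{ is a suffix of }Q.\tag{4}$$

*Proof.* All paths are chordless. A walk cannot leave a cycle, so a walk from $u$ to $v\neq u$ that visits $v$ only at its end is the unique path from $u$ to $v$.

For a path $Q$ from $u$ to $v$, put $A_Q=R_{V\setminus\{v\}}(u)$ and $\kappa_Q=M_{A_Q}$. The set $A_Q$ is admissible because $N(A_Q)=\{v\}$.

Conversely, let $A$ be admissible with root $u$, and let $v\in N(A)$ be reachable from all of $N(A)$. A second vertex of $N(A)$ would give a second walk of the above kind from $u$ to $v$. Hence $N(A)=\{v\}$, and $A=A_Q$ for the path $Q$ from $u$ to $v$.

By (1), $J_P\not\le\kappa_Q$ means that $P$ starts at some $w\in A_Q$ and contains $v$. In that case, walk from $u$ to $w$ in $A_Q$ and then follow $P$ to $v$. This walk equals $Q$, so a prefix of $P$ is a suffix of $Q$. The converse is clear.

Finally, $\kappa_Q$ determines $v$, and $Q$ is the longest path $P$ ending at $v$ with $J_P\not\le\kappa_Q$. This gives injectivity. ∎

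We use the following standard facts about finite lattices [FJN, Chapter II and Lemma 11.10]. For a join-irreducible $p$ and a meet-irreducible $m$, write $p\nearrow m$ if $m$ is maximal among the elements not above $p$. Write $m\searrow p$ if $p$ is minimal among the elements not below $m$.

- The lattice is congruence uniform exactly when the relations $p\nearrow m\searrow p'$ (on pairs $p\ne p'$) and $m\searrow p\nearrow m'$ (on pairs $m\ne m'$) are both acyclic.
- Congruence uniform lattices are semidistributive.
- Semidistributive lattices have equally many join- and meet-irreducibles.

Assume (U), and let $H$ be a prefix of $P$ and a suffix of $Q$. By (4), we have $J_H\le J_P$, $\kappa_Q\le\kappa_H$, $J_P\not\le\kappa_H$ and $J_H\not\le\kappa_Q$. So $J_P\nearrow\kappa_Q$ forces $Q=H$, and $\kappa_Q\searrow J_P$ forces $P=H$. Both relations therefore pass from a path to a proper subpath, and $\mathcal O(D)$ is congruence uniform.

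Now assume $\mathcal O(D)$ is semidistributive. Let $Z$ be a shortest cycle in a component $C$ with $|C|\geq2$. It is an induced cycle. If $Z\ne C$, then in the sublattice $\mathcal O(D[C])$ we have $M_Z\vee M_{\{z\}}=1$ for all $z\in Z$, while $\bigwedge_{z\in Z}M_{\{z\}}\le M_Z$. This contradicts semidistributivity, so $C$ is a cycle.

Since $\delta(D)=0$, Lemma 8 gives (U) once we exclude an edge $x\to b$ leaving a digon $\{x,y\}$. Given such an edge, put $\alpha=J_{xy}\vee J_{yx}$. Then $\alpha\vee J_{xb}=\alpha\vee J_{yxb}\ne\alpha$, whereas $J_{xb}\wedge J_{yxb}=0$. This again contradicts semidistributivity. ∎

## 5. Sufficiency in Theorem 3

Let $F_{k,l}$ be the digon $C=\{x,y\}$ with edges from $x$ to $k$ sinks and from $y$ to $l$ other sinks.

**Lemma 10.** *If $D$ is acyclic and unipathic, a cycle, or a triangle, then $\mathcal O(D)^{\rm op}\cong\mathcal O(D^{\rm op})$. Moreover, $\mathcal O(F_{k,l})$ is self-dual.*

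*Proof.* A finite lattice is determined by the relation $\not\le$ between its join- and meet-irreducibles. In particular, it is self-dual if some bijection $\theta$ from join- to meet-irreducibles makes the relation $p\not\le\theta(q)$ symmetric.

In the first two cases, both $D$ and $D^{\rm op}$ satisfy (U), and (4) is invariant under $(P,Q)\mapsto(Q^{\rm op},P^{\rm op})$.

Write a triangle on $\mathbb Z/3$, with all edges $i\to i+1$ and with the edges $i+1\to i$ for $i\in B$. Every subset of $\mathbb Z/3$ is fixed by a reflection, so we may choose $c$ with $c-B=B$. Then $i\mapsto c+1-i$ is an isomorphism $D\cong D^{\rm op}$.

Let $e_i$ and $f_i$ be the join-irreducibles of the chordless paths from $i$ to $i+1$ and from $i+1$ to $i$, respectively. Put $s_i=M_{\{i\}}$ and $t_i=M_{\{i,i+1\}}$. By (1), the complete list of relations $\not\le$ is
$$e_i\not\le s_i,\ t_{i-1};\qquad f_i\not\le s_{i+1},\ t_{i+1};\qquad f_i\not\le t_i\quad(i\notin B).$$
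The bijection $\theta(e_i)=s_{c+2-i}$, $\theta(f_i)=t_{c-i}$ has the required symmetry.

In $F_{k,l}$, let $b$ range over the sinks at $x$, and $c$ over the sinks at $y$. Define $\theta$ by the table below and by its image under exchanging the two sides of the digon. The last column follows from (3).

| $Q$ | $\theta(J_Q)$ | all $P$ with $J_P\not\le\theta(J_Q)$ |
|---|---|---|
| $yx$ | $m(\{x\},C)$ | $xy$ and all $xyc$ |
| $yxb$ | $m(\{x\},\{b\})$ | $xy$, all $xyc$, and $xb$ |
| $xb$ | $m(C,\{b\})$ | $xb$ and $yxb$ |

The resulting relation is symmetric. ∎

Disjoint unions of digraphs give products of ornamentation lattices. For a digon $C=\{x,y\}$ in a unipathic digraph $D$, there are two further reductions.

**(R1)** *If $C$ is an out-digon of type $\{k,l\}$, then $\mathcal O(D)\cong\mathcal O(D-C)\times\mathcal O(F_{k,l})$. For an in-digon the same holds with $F_{k,l}^{\rm op}$.*

For an out-digon, $\rho(x)$ and $\rho(y)$ are constrained only by each other. For an in-digon, only the adjacent sources reach $C$ from outside. For each such source $a$, split $\rho(a)$ into the independent parts $\rho(a)\setminus C$ and $\rho(a)\cap(C\cup\{a\})$.

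**(R2)** *Suppose no edge leaves $C$. Replace $x\rightleftarrows y$ by edges $x\to y'$ and $y\to x'$ to new sinks. The result is unipathic and has an isomorphic ornamentation lattice.*

Indeed, all paths from a given vertex $u$ meet $C$ first at the same vertex, if they meet it at all. If that vertex is $x$, rename $y$ as $y'$ in $\rho(u)$, and symmetrically. The only conditions lost have the form $y\in\rho(u)\Rightarrow\rho(y)\subseteq\rho(u)$. They were automatic, since in that situation $\rho(y)\subseteq C\subseteq\rho(u)$.

Now let $D$ satisfy the conditions of Theorem 3. Split off the components with at least three vertices. Apply (R1) to the out-digons and (R2) to the other digons. This writes $\mathcal O(D)$ as a product of lattices covered by Lemma 10. Its dual is therefore the ornamentation lattice of a disjoint union of digraphs. ∎

## 6. Necessity in Theorem 3

Fix an anti-isomorphism $\mathcal O(D)\to\mathcal O(E)$. The hypothesis is symmetric, so every structural statement proved about $D$ also holds for $E$. We identify the coatoms of $\mathcal O(D)$ with the atoms of $\mathcal O(E)$, that is, with the edges of $E$.

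For edges of $E$, write $e\Rightarrow f$ if $e=pq$ and $f=qr$ with $p\ne r$. In this case exactly one further join-irreducible lies below $J_e\vee J_f$. It is the edge $pr$, called the *shortcut*, if that edge exists, and the path $pqr$ otherwise. If neither $e\Rightarrow f$ nor $f\Rightarrow e$, no further join-irreducible lies below $J_e\vee J_f$.

A *link* of distinct coatoms $e,f$ of $\mathcal O(D)$ is a meet-irreducible above $e\wedge f$ other than $e$ and $f$. Dualizing the preceding paragraph, the join formula and Lemma 5 gives three facts.

**(L1)** Coatoms $e,f$ have a link exactly when $e\Rightarrow f$ or $f\Rightarrow e$. A link that is a coatom is their shortcut. If the link lies below $e$, then $e\Rightarrow f$ and the link corresponds to the two-edge path $ef$.

**(L2)** A minimal set of coatoms whose meet lies below a given coatom is the edge set of a path of $E$.

**(L3)** The elements above a meet-irreducible form a chain.

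### Step 1. Components with at least three vertices are cycles or triangles

Let $C$ be a component with $n\ge3$ vertices. We work in the filter $\mathcal O(D[C])$ of Lemma 7. For a strongly connected $S\subsetneq C$, write $[S]$ for the coatom $M_S$, omitting braces.

The meet of the coatoms $[x]$, $x\in X$, has value $\{x\}$ at each $x\in X$ and value $C$ elsewhere. So the meet-irreducibles above it are the $M_S$ with $S\subseteq X$ rooted and $S\neq C$. In particular, $[x]$ and $[y]$ have a link exactly when $x$ and $y$ are adjacent, and the link is then $M_{\{x,y\}}$.

*There is no induced subgraph $x\rightleftarrows y\rightleftarrows z$ in $C$.* Otherwise $[y]$ is a link of $[xy]$ and $[yz]$, and so is their shortcut. After possibly exchanging $x$ and $z$, write
$$[y]=pq,\qquad[xy]=pr,\qquad[yz]=rq.$$
Since $[xy]$ is the shortcut of $[x]$ and $[y]$, we get $[x]=qr$. Likewise $[z]=rp$. Thus $[x]\Rightarrow[z]$, although $x$ and $z$ are not adjacent. This is a contradiction.

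*Every strongly connected $S\subsetneq C$ has at most two vertices.* By (L2), the edges $[s]$, $s\in S$, form a path in $E$. By (L1), the underlying undirected graph of $D[S]$ is then a path. Strong connectivity makes each of its edges a 2-cycle, so $|S|\le2$ by the previous paragraph.

The component $C$ has a cycle of length at least three. Otherwise all its edges would lie in 2-cycles, and it would contain an induced $x\rightleftarrows y\rightleftarrows z$. This cycle must be Hamiltonian; write it as $c_1\to\dots\to c_n\to c_1$.

If $n=3$, then $C$ is a triangle. Any two of the edges $[c_1],[c_2],[c_3]$ are related by $\Rightarrow$. Two edges with the same tail are never related, so these three edges form a 3-cycle of $E$.

Let $n\ge4$. Any further edge of $C$ closes a shorter cycle, so it is the reverse of some $c_i\to c_{i+1}$. No two consecutive edges are reversed. In particular:

$(\dagger)$ *a component of $D$ or $E$ with at least four vertices has no three pairwise adjacent vertices.*

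We claim that $[c_{i+1}]\Rightarrow[c_i]$ for all $i$. Put $w=c_{i-1}$, $x=c_i$ and $y=c_{i+1}$.

- If $x\to y$ is not reversed, the link $M_{\{x,y\}}$ lies below $[y]$, so $[y]\Rightarrow[x]$.
- If it is reversed, then $w\to x$ is not, so $[x]\Rightarrow[w]$. Also $M_{\{w,x,y\}}$ is a link of $[xy]$ and $[w]$ lying below $[xy]$, so $[xy]\Rightarrow[w]$. Hence $[x]$ and $[xy]$ have the same head. As $[xy]$ is the shortcut of $[x]$ and $[y]$, we again get $[y]\Rightarrow[x]$.

So the $n$ distinct edges $[c_i]$ lie in one component of $E$. That component has at least four vertices, because on three vertices $e_1\Rightarrow e_2\Rightarrow e_3\Rightarrow e_4$ forces $e_4=e_1$. By $(\dagger)$ it contains no shortcut. Hence no edge of $C$ is reversed, and $C$ is a cycle.

For every $n\ge3$ we have also shown:

$(\ddagger)$ *the edges $[x]$, $x\in C$, lie in one component $C^*$ of $E$ with at least three vertices, and each satisfies $[x]\Rightarrow[x']$ for some $x'\in C$.*

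### Step 2. Counting

By Step 1, Lemma 8 applies to both $D$ and $E$. Since $\delta(D)=-\delta(E)$, both numbers vanish. So conclusions (a)–(c) of Lemma 8 hold in both digraphs.

Let $a\to x$ be an edge from a component $C_0$ to a different component $C$. Put $[a\to x]=m(C_0,C)$. This element differs from the maximum only on $C_0$, where its value is the corresponding admissible set $A$. By (a), $N(A)=\{x\}$. Any larger ornamentation therefore has value $A\cup R(x)=R(a)$ on $C_0$. Thus $[a\to x]$ is a coatom.

We continue to write $[x]=m(\{x\},C)$ whenever $x\in C$ and $|C|\ge2$. The inequalities between meet-irreducibles below are instances of (2) and (3).

### Step 3. Conditions (I) and (II) hold

Suppose an edge $a\to x$ from a component $C_0$ enters a component $C$ with $|C|\ge3$. Then $m(C_0\cup\{x\},C)$ is a link of $[x]$ and $[a\to x]$ lying below $[x]$. Hence $[x]\Rightarrow[a\to x]$.

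By (b), no edge leaves $C^*$. In a cycle or triangle, each edge $e$ has at most one $f$ with $e\Rightarrow f$. So $(\ddagger)$ gives $[a\to x]=[x']$ for some $x'\in C$. This is impossible, since these coatoms come from different admissible pairs.

Together with Step 1, (a) and (b), this proves (I) and (II) for both $D$ and $E$.

### Step 4. A digon with a leaving edge is an out-digon

Let $x\to b$ leave the digon $C=\{x,y\}$.

*The vertex $b$ is a sink.* Suppose $b\to c$, and let $K$ be the component of $c$. The meet-irreducible $m(\{x,b\},K)$ lies below both $[x]$ and $m(\{b\},K)$. The first of these differs from the maximum only at $x$, and the second only at $b$. So they are incomparable, contradicting (L3).

*No edge enters $C$.* By (c), such an edge has the form $a\to y$. Let $C_0$ be the component of $a$, and put
$$f=[x\to b],\qquad g=[a\to y],\qquad h=m(\{x\},\{b\}).$$
Then $h$ is a link of $[x]$ and $f$ lying below $[x]$.

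By (a), the only path from $a$ to $b$ passes through $C$. Hence $g(w)\cap{\downarrow}b=C_0$ for $w\in C_0$. It follows that $m(C_0\cup C,\{b\})$ is a link of $f$ and $g$ lying below $f$. Thus
$$[x]\Rightarrow f\Rightarrow g,$$
and $h$ corresponds to the path formed by the first two of these edges.

The coatoms $g$ and $[x]$ have no link. Indeed, any $\rho\ge g\wedge[x]$ agrees with the maximum outside $C_0\cup\{x\}$. Its value at $x$ is $[x](x)$ or $R(x)$, and its common value on $C_0$ is $g(a)$ or $R(a)$. So $\rho$ is one of $g\wedge[x]$, $g$, $[x]$, $1$.

Therefore $[x],f,g$ do not form a 3-cycle of $E$. They form a path on four vertices, which is chordless by (I) and (II). By Lemma 5, there is then a meet-irreducible $m(S,K)<h$ in $\mathcal O(D)$.

By (3), $m(S,K)(x)\cap{\downarrow}b=\{x\}$. So $x\in S$, and the admissible set $A$ of $(S,K)$ contains neither $y$ nor $b$. Thus $b\in N(A)\subseteq{\downarrow}K$, and $K=\{b\}$ because $b$ is a sink. The only in-neighbour of $x$ is $y\notin S$, so $x$ is the root of $S$. Now (2) gives $S=R_S(x)=\{x\}$. Hence $m(S,K)=h$, a contradiction.

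This completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 2

If $\mathcal O(D)^{\rm op}\cong\mathcal O(D^{\rm op})$, then Theorem 3 applies to both $D$ and $D^{\rm op}$. So, in proving either direction, we may assume that (I) and (II) hold and that every non-isolated digon is an in-digon or an out-digon.

Delete those digons to obtain $D_0$. By Lemma 10, $\mathcal O(D_0)^{\rm op}\cong\mathcal O(D_0^{\rm op})$.

Let $T_k$ be the tree consisting of an edge $y\to x$ and edges from $x$ to $k$ further vertices. Put $T_{k,l}=T_k\sqcup T_l$. By (R2), $\mathcal O(F_{k,l}^{\rm op})\cong\mathcal O(T_{k,l}^{\rm op})$. Now (R1) and Lemma 10 give $\mathcal O(D)^{\rm op}\cong\mathcal O(D')$ and $\mathcal O(D^{\rm op})\cong\mathcal O(D'')$, where
$$D'=D_0^{\rm op}\sqcup\bigsqcup_{\rm out}F_{k,l}\sqcup\bigsqcup_{\rm in}T_{k,l},\qquad
D''=D_0^{\rm op}\sqcup\bigsqcup_{\rm out}T_{k,l}^{\rm op}\sqcup\bigsqcup_{\rm in}F_{k,l}.$$
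The unions run over the out-digons and in-digons of $D$, with $\{k,l\}$ their types.

The trees $T_0$ and $T_1$ are paths. So the conditions of Theorem 2 give $D'\cong D''$, which proves sufficiency.

Conversely, suppose $\mathcal O(D')\cong\mathcal O(D'')$. Count the atoms that lie strictly below a join-irreducible. By Lemma 5, these are the edges that begin a chordless two-edge path. There are $\min(k,1)+\min(l,1)$ of them in each of $F_{k,l}$ and $T_{k,l}$, and $k+l$ in $T_{k,l}^{\rm op}$.

Equality of the totals forces $k,l\le1$ for every out-digon. Exchanging $D$ and $D^{\rm op}$ gives the same for every in-digon.

Finally, compare cardinalities. Splitting according to whether $y\in\rho(x)$ and whether $x\in\rho(y)$ gives
$$|\mathcal O(F_{k,l})|=2^{k+l}+2^k3^l+3^k2^l+2^{k+l}.$$
This equals $9$ for type $\{1,0\}$ and $20$ for type $\{1,1\}$. On the other hand, $|\mathcal O(T_{1,0})|=10$ and $|\mathcal O(T_{1,1})|=25$.

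Let $d$ and $d'$ be the number of out-digons minus the number of in-digons of these two types. Then
$$(9/10)^d\,(20/25)^{d'}=1.$$
The exponent of $3$ gives $d=0$, and then $d'=0$. ∎
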